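# Hadronic $Z^0Z^0$ events as a probe of colour reconnection: exact reference sample and cancellation of annihilation backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Colour reconnection can be tested by comparing hadronic $Z^0Z^0$ events with superposed single-$Z^0$ events. We derive weights that make this superposition exact for every hadronic observable if the two systems evolve independently. All spin correlations are included, and no parton directions or fragmentation model are used. We also give an azimuthal moment in which every $s$-channel background cancels, at any energy and to all orders in the strong interaction. Interference with the signal cancels exactly for $b\bar bc\bar c$ at quark level, and enters at hadron level only through misassigned particles. With right-handed electrons the cancellation includes $W^+W^-$ production, so no flavour tag is needed. Its statistical cost is calculated.

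keywords: colour reconnection, $Z^0Z^0$ events, spin correlations, azimuthal moments

---

A parton cascade ends with quarks and gluons whose colour connections determine how hadrons are formed. These connections are unique only for an infinite number of colours. When two colour singlets are produced close together, partons from one may hadronize with partons from the other [1,2]. This colour reconnection cannot at present be calculated from first principles.

Most studies concern $e^+e^-\to W^+W^-\to$ hadrons. The combined LEP2 data disfavour the absence of reconnection at 2.8 standard deviations, in a fit based on event generators [3,4]. Future colliders will have far larger samples [4], but the models still disagree at the level of the intended precision [5]. A test whose reference comes from data is therefore desirable.

Such a test is offered by $Z^0Z^0$ events, which can be compared with pairs of events recorded at the $Z^0$ peak [2,6]. Li, Si, Xie and Wang [7] made this proposal quantitative by selecting $b\bar bc\bar c$ events with quark energies in the range allowed for on-shell decays. In a tree-level four-quark calculation at $\sqrt s=200$ GeV, they found a QCD background of 0.7% and an electroweak background of 3%. We know of no later work that improves on this probe.

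Two difficulties remain. First, these numbers are parton-level rates at one energy, whereas reconnection is sought in distributions of soft hadrons. The cut also loses power at higher energies. At 240 GeV it accepts quark energies from 21 to 99 GeV, while those in $Z^0H\to c\bar cb\bar b$ all lie between 26 and 94 GeV. Second, Ref. [7] does not specify how the events are to be superposed. We shall see that, at threshold, a simple overlay produces a false deficit of 36% in the angular region recommended there.

In this letter we address both difficulties by using rotational invariance. Several ingredients have precedents. Rotated, boosted and mixed $Z^0$ events were used in DELPHI to study the $W$ mass measurement [8]. Davier, Peskin and Snyder expressed two-virtual-photon rates through measured annihilation rates [9]. Spin states can be imposed on simulated lowest-order decays [10], and our inversion formula is that of spin tomography [11], with the spin state known and the decay unknown. The idea that a fourth azimuthal harmonic is free of spin-one backgrounds was used for gravitons by Murayama and Rentala [12]. What we add is an exact, fully differential reference sample for arbitrary hadronic states, and the use of the fourth harmonic of the pair to remove the backgrounds to it.

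We consider hadronic final states, neglect the electron mass and keep the strong interaction to all orders. As in [7], electroweak loop corrections are omitted, including boxes in which two bosons from the lepton line end on the same quark line. Let $\lambda=\pm1$ be the sign of the electron helicity, the positron having the opposite one. There are three types of amplitude:

1. **Neutrino exchange**, which produces $W^+W^-$.
2. **Annihilation**, $B$, with one $\gamma^*/Z^0$ attached to the lepton line. It contains all QCD multijet production, electroweak bosons radiated from quarks, $Z^0H$, $t\bar t$ and $s$-channel $W^+W^-$.
3. **Conversion**, $C$, with two neutral bosons attached to the lepton line. It contains $Z^0Z^0$, $\gamma^*Z^0$ and $\gamma^*\gamma^*$.

In the rest frame of a hadronic state $x$ of mass $m$, the annihilation amplitude has the form
$$
\sqrt2\,m\;\mathbf e\cdot\mathbf J(x),\qquad \mathbf e=(\mathbf e_1+i\lambda\mathbf e_2)/\sqrt2 . \tag{1}
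$$
Here $(\mathbf e_1,\mathbf e_2,\mathbf n)$ is a right-handed frame with $\mathbf n$ along the electron beam. The current $\mathbf J$ includes the photon and $Z^0$ propagators and their couplings for helicity $\lambda$. The only property we need is that it transforms as a vector when the momenta and spins in $x$ are rotated.

Helicity is conserved along the lepton line, so the same current appears at both conversion vertices. By *independent evolution* we mean that
$$
C(X)=\sum_\pi C_\pi,\qquad C_\pi=T_{ik}\,J_i(x_1)J_k(x_2), \tag{2}
$$
and that different divisions $\pi$ of the final state $X$ into $x_1$ and $x_2$ do not interfere. The $T_{ik}$ are the spatial components, in the rest frames of $x_1$ and $x_2$, of
$$
T^{\mu\nu}=\bar v(p_2)\left[\frac{\gamma^\nu\,\gamma\!\cdot\!(p_1-k_1)\,\gamma^\mu}{t}+\frac{\gamma^\mu\,\gamma\!\cdot\!(p_1-k_2)\,\gamma^\nu}{u}\right]u(p_1). \tag{3}
$$
The two systems have momenta $k_{1,2}$ and masses $m_{1,2}$, with $t=(p_1-k_1)^2$ and $u=(p_1-k_2)^2$. Time components drop out because $k_{1\mu}T^{\mu\nu}=k_{2\nu}T^{\mu\nu}=0$.

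Independent evolution is the hypothesis under test. Colour reconnection violates it. So do Bose–Einstein correlations between the systems and, for equal flavours, the exchange of identical quarks.

First, consider neutrino exchange. As is well known, it is absent for $\lambda=+1$. The cross section is linear in the two helicity contributions, so two runs with different beam polarizations isolate this case. Without polarization, neutrino exchange must be suppressed by the flavour selection of [7].

Second, consider annihilation. In the rest frame of $X$, divide the hadrons into two groups by any rule that commutes with rotations, for example by pairing four jets according to mass or flavour. Let $\hat{\mathbf k}$ be the direction of the first group. Find the thrust axis of each group in the plane transverse to $\hat{\mathbf k}$. Let $\phi_1,\phi_2$ be the azimuths of these axes, both measured in the same sense about $\hat{\mathbf k}$ from the plane containing the beam. Define
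$$
\psi=2\phi_1+2\phi_2,\qquad \mathcal M[O]=\int d\sigma\;O(X)\cos\psi . \tag{4}
$$
The observable $O$ may be any function unchanged by a rotation of the whole hadronic state. Multiplicities and interjet particle flows are of this kind, as are flavour tags, mass cuts and all the cuts of [7].

*The term $|B|^2$ contributes nothing to $\mathcal M[O]$, for any such $O$, any grouping rule and any energy.*

To prove this, let $R_\alpha$ be the rotation by $\alpha$ about $\hat{\mathbf k}(X)$. Write $X=RX_0$, where $X_0$ has a standard orientation. The phase space measure $d\Phi$ is a product of a measure for $X_0$ and the invariant measure $dR$. The map $X\to R_\alpha X$ multiplies $R$ on the right by a rotation that depends only on $X_0$ and $\alpha$, so it preserves $d\Phi$. It leaves $O$ unchanged and sends $\psi$ to $\psi+4\alpha$. Hence, for any function $f$,
$$
\int d\Phi\,O\cos\psi\,f(X)=\int d\Phi\,O\int_0^{2\pi}\frac{d\alpha}{2\pi}\cos(\psi+4\alpha)\,f(R_\alpha X). \tag{5}
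$$
This vanishes if $f(R_\alpha X)$ is a trigonometric polynomial in $\alpha$ of degree at most three. By (1), $B(R_\alpha X)=\sqrt{2s}\,\mathbf e\cdot R_\alpha\mathbf J(X)$ has degree one. Thus $|B|^2$ has degree two, and the statement follows. Neither perturbative QCD nor hypothesis (2) has been used.

The same argument controls the interference. Let $\psi_\pi$ be the angle (4) obtained by taking $x_1$ and $x_2$ themselves as the groups. A rotation about their common axis leaves $k_1$, $k_2$ and $T$ fixed and rotates the two currents. Under it $C_\pi$ has degree two, and $C_\pi B^*$ has degree three. Equation (5), applied to this grouping, gives
$$
\int d\Phi\;O\cos\psi_\pi\;\mathrm{Re}(C_\pi B^*)=0 .
$$
The contribution of the interference to $\mathcal M[O]$ is therefore
$$
I[O]=\frac1{2s}\sum_\pi\int d\Phi\;O\,(\cos\psi-\cos\psi_\pi)\;2\,\mathrm{Re}(C_\pi B^*), \tag{6}
$$
with final spins summed.

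For the four-quark state $b\bar bc\bar c$ only one division contributes. Grouping by flavour gives $\psi=\psi_\pi$, so $I[O]=0$ for arbitrary quark masses and boson virtualities. For hadrons, (6) is the interference density multiplied by a factor no larger in modulus than $|O|\,|\psi-\psi_\pi|$. It arises only from errors in the grouping.

Third, we construct the reference for conversion. We need the Hermitian matrix
$$
D_{ij}(x)=\sum_{\rm spins}J_iJ_j^*=d\,\delta_{ij}+Q_{ij}+i\epsilon_{ijk}r_k ,
$$
where $d$ and $\mathbf r$ are real and $Q$ is real, symmetric and traceless. Since $e_ie_j^*=\frac12(\delta_{ij}-n_in_j-i\lambda\epsilon_{ijk}n_k)$, Eq. (1) and the flux factor $2m^2$ give the annihilation cross section
$$
d\sigma_1=F(x,\mathbf n)\,d\Phi(x),\qquad F=d+P\,\mathbf r\cdot\mathbf n-\tfrac12\,n_iQ_{ij}n_j , \tag{7}
$$
with $P=\lambda$. Averaging over the direction $\mathbf n$ at fixed $x$, we find
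$$
\langle F\rangle=d,\qquad \langle n_kF\rangle=\tfrac13Pr_k,\qquad \langle(n_in_j-\tfrac13\delta_{ij})F\rangle=-\tfrac1{15}Q_{ij}.
$$
It follows that $D_{ij}=\langle K_{ij}F\rangle$, where
$$
K_{ij}(\mathbf n)=6\,\delta_{ij}-15\,n_in_j+\frac{3i}{P}\,\epsilon_{ijk}n_k . \tag{8}
$$
In an experiment the beam has a fixed direction $\mathbf n_0$, but $F(Ry,R\mathbf n_0)=F(y,\mathbf n_0)$. Put $\mathbf n=R\mathbf n_0$ and $x=Ry$, and normalize $dR$ to one. Then for every function $g$,
$$
\int d\Phi(x)\,D_{ij}(x)\,g(x)=\int d\sigma_1(y)\int dR\;K_{ij}(R\mathbf n_0)\,g(Ry). \tag{9}
$$
The right side is a weighted sum over measured events.

We now use $\sum_{\rm spins}|C_\pi|^2=T_{ik}T^*_{jl}D_{ij}(x_1)D_{kl}(x_2)$ and
$$
d\Phi(X)=\frac{dm_1^2}{2\pi}\frac{dm_2^2}{2\pi}\,d\Phi_2(k_1,k_2)\,d\Phi(x_1)\,d\Phi(x_2).
$$
The flux gives a factor $1/2s$, and counting each division once gives a factor $1/2$. Applying (9) to both systems proves the following.

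*Under independent evolution, the conversion cross section $d\sigma_0$ satisfies, for every function $G$ of the final hadrons,*
$$
\begin{aligned}
\int d\sigma_0\,G={}&\frac1{4s}\int\frac{dm_1^2}{2\pi}\frac{dm_2^2}{2\pi}\,d\Phi_2\int d\sigma_1(y_1;m_1)\,d\sigma_1(y_2;m_2)\\
&\times\int dR_1\,dR_2\;\omega\;G(\Lambda_1R_1y_1\cup\Lambda_2R_2y_2),
\end{aligned} \tag{10}
$$
*where $\Lambda_{1,2}$ are the pure boosts to momenta $k_{1,2}$ and*
$$
\omega=T_{ik}T^*_{jl}\,K_{ij}(R_1\mathbf n_0)\,K_{kl}(R_2\mathbf n_0). \tag{11}
$$

One thus takes two measured events, rotates each at random, boosts them and gives the pair the weight $\omega$. The weight does not depend on the hadrons in either event. It is real and may be negative. The eigenvalues of $K$ are $-9$ and $6\pm3/P$, so $|\omega|\le(6+3/|P|)^2\sum|T_{ik}|^2$.

Equation (10) includes $\gamma^*Z^0$, $\gamma^*\gamma^*$ and their interference with $Z^0Z^0$. These were backgrounds in [7] and are now part of the reference. The formula requires annihilation data with helicity $\lambda$ at the masses that contribute to the selected sample. In the narrow-width limit only peak data are needed, with $\int dm^2/2\pi$ replaced by $M_Z\Gamma_Z/2$.

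Unpolarized data, such as those of LEP1, suffice when photon exchange is neglected. Then $\mathbf J=g_\lambda\bar{\mathbf J}$, where $g_\lambda$ is the electron coupling and $\bar{\mathbf J}$ does not depend on $\lambda$. Write $g_\lambda^2=\frac12g^2(1+\lambda P)$, so that $P=-A_e\simeq-0.147$, with $A_f$ the usual asymmetry parameters. The spin-averaged annihilation cross section is (7) with this $P$ and with $D=g^2\bar D/4$. The spin-averaged pair cross section contains $\frac14\sum_\lambda g_\lambda^4\,T^\lambda T^{\lambda*}\bar D\bar D$. Hence (10) holds for unpolarized cross sections after the replacement
$$
T_{ik}T^*_{jl}\;\to\;\sum_{\lambda=\pm1}(1+\lambda P)^2\,T^\lambda_{ik}T^{\lambda*}_{jl}. \tag{12}
$$

The three steps together give our main result.

*For right-handed electrons, independent evolution implies*
$$
\mathcal M[O]=\int d\sigma_0\;O\cos\psi\;+\;I[O]. \tag{13}
$$
*The left side is measured on all hadronic events, with no background subtraction. The first term on the right is fixed by annihilation data through (10). The remainder is given by (6), and it is identically zero for $b\bar bc\bar c$ at the order considered in [7].*

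The same grouping rule is applied to real and mixed events, so its errors are already included in the first term.

We next calculate the size of the moment. Take the axis of the pair along $z$ and $\mathbf n=(\sin\Theta,0,\cos\Theta)$. Put $\boldsymbol\varepsilon_\pm=(1,\pm i,0)/\sqrt2$, and let $T_\pm$ be (3) contracted with $\varepsilon_\pm$ on both indices. These are two of the known helicity amplitudes [13]. Because $\varepsilon_\pm^2=\varepsilon_\pm\cdot k_{1,2}=0$, both numerators in (3) reduce to $2(\varepsilon_\pm\cdot p_1)\,\gamma\cdot\varepsilon_\pm$. Up to a common phase,
$$
T_\pm=\frac s2\sin\Theta\,(\cos\Theta\mp\lambda)\left(\frac1t+\frac1u\right). \tag{14}
$$
Only the interference between these two amplitudes has degree four. Its contribution to $|C_\pi|^2$ is
$$
2\,\mathrm{Re}\big[T_+T_-^*\,(\boldsymbol\varepsilon_-\!\cdot D(x_1)\,\boldsymbol\varepsilon_-)\,(\boldsymbol\varepsilon_-\!\cdot D(x_2)\,\boldsymbol\varepsilon_-)\big].
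$$

For the size alone we may use lowest-order decays to massless quarks. If $\mathbf q$ is the quark direction in the $Z^0$ rest frame, then
$$
D_{ij}\propto\tfrac32\,(\delta_{ij}-q_iq_j-iA_f\,\epsilon_{ijk}q_k). \tag{15}
$$
The right side averages to $\delta_{ij}$ over $\mathbf q$. In this normalization $\boldsymbol\varepsilon_-\cdot D\boldsymbol\varepsilon_-=-\frac34\sin^2\theta\,e^{-2i\phi}$, where $(\theta,\phi)$ are the angles of $\mathbf q$. The term of degree four becomes
$$
-\frac98\,|T_+T_-|\,\sin^2\theta_1\sin^2\theta_2\,\cos\psi . \tag{16}
$$

The coefficient of $\cos\psi$ has one sign everywhere. Suppose that hadronization, with or without reconnection, is a probabilistic step that does not depend on the beam direction, and that the measured $\psi$ equals that of the quarks. Then $\mathcal M[O]/\mathcal M[1]$ is the mean of $O$ in a pure $Z^0Z^0$ sample with the non-negative density $|T_+T_-|\sin^2\theta_1\sin^2\theta_2$. A shift of this mean caused by reconnection appears in the ratio at full size.

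The decay-averaged rate is known [14,9]. For $m_1=m_2=M_Z$ it is
$$
\sum|T_{ik}|^2=4\left[\frac{s^2+4M_Z^4}{tu}-2-M_Z^4\left(\frac1{t^2}+\frac1{u^2}\right)\right].
$$
Define
$$
\beta=\sqrt{1-4M_Z^2/s},\qquad \eta=\frac{2\beta}{1+\beta^2},\qquad L=\ln\frac{1+\beta}{1-\beta},
$$
so that $t,u=-\frac s4(1+\beta^2)(1\mp\eta\cos\Theta)$. The average of $M_Z^4/t^2$ over $\cos\Theta$ is 1. The averages of $(1-\eta^2\cos^2\Theta)^{-1}$ and of its square are $L/\eta$ and $\frac12[(1-\eta^2)^{-1}+L/\eta]$. Hence
$$
\Big\langle\sum|T_{ik}|^2\Big\rangle=16\left[\frac{4+(1-\beta^2)^2}{2\beta(1+\beta^2)}\,L-1\right],
$$
$$
\langle|T_+T_-|\rangle=\frac{8\,\big[3-\eta^2-(1-\eta^2)(3+\eta^2)L/\eta\big]}{\eta^4(1+\beta^2)^2}.
$$
Multiplying (16) by $\cos\psi$ and averaging over the decay angles gives
$$
\kappa\equiv\langle\cos\psi\rangle_{ZZ}=-\frac{\langle|T_+T_-|\rangle}{4\,\big\langle\sum|T_{ik}|^2\big\rangle}. \tag{17}
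$$
At threshold $\kappa=-1/30$. At $\sqrt s=200$, 250 and 365 GeV it is $-0.036$, $-0.036$ and $-0.030$.

This fixes the statistical cost. Let $N$ events be selected, of which $N_{ZZ}$ are signal. Let $\Delta$ be the root mean square deviation of $O$ from $\mathcal M[O]/\mathcal M[1]$ in this sample. At lowest order there is no harmonic of degree eight, so $\cos^2\psi$ averages to $1/2$ at fixed $O$. For large samples the measured ratio therefore has variance $\Delta^2/N_{\rm eff}$, with
$$
N_{\rm eff}=2\kappa^2\,\frac{N_{ZZ}^2}{N}\simeq2.6\times10^{-3}\,\frac{N_{ZZ}^2}{N}. \tag{18}
$$
The loss is large. It is partly offset by the use of all flavours, which gives about 13 times as many events as $b\bar bc\bar c$ before tagging efficiencies.

As an illustration, take $N_{ZZ}=10^6$, $N=2N_{ZZ}$ and a multiplicity whose spread is 20% of its mean. The relative error is then 0.6%. For comparison, several models in [4] shift the multiplicity of $W^+W^-$ events at 170 GeV by 1.5–3.5%. Test (13) thus needs luminosities of order ab$^{-1}$ or more and is beyond the reach of LEP2. The reference (10) can also be used on its own with the selection of [7], with no loss of signal events.

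Finally, we show why the weights (11) matter even for that selection. Consider the angle $\theta$ between $b$ and $\bar c$ at threshold, where $p_1-k_1=p_1-k_2=(0,M_Z\mathbf n)$. Equation (3) reduces to $T_{ik}\propto n_ie_k+n_ke_i$, which is symmetric and traceless. Such tensors form an irreducible representation of the rotation group. Averaging over the orientation of the event therefore gives
$$
T_{ik}T^*_{jl}\;\to\;{\rm const}\times\left[\tfrac12(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})-\tfrac13\delta_{ik}\delta_{jl}\right].
$$
Contracting with (15) for $b$ and $c$ yields a rate proportional to
$$
\tfrac12+\tfrac1{24}(1+z^2)+\tfrac5{12}A_bA_c\,z,\qquad z=\mathbf q_b\cdot\mathbf q_c=-\cos\theta .
$$
With $P_2$ the Legendre polynomial, the normalized distribution is
$$
\frac2\sigma\frac{d\sigma}{d\cos\theta}=1-\frac34A_bA_c\cos\theta+\frac1{20}P_2(\cos\theta). \tag{19}
$$

In an unpolarized $Z^0$-peak event, the quark angle $\vartheta$ to the beam has the distribution $1+\frac32A_eA_f\cos\vartheta+\frac12P_2(\cos\vartheta)$. If two such events are simply overlaid, the addition theorem gives
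$$
\frac2\sigma\frac{d\sigma}{d\cos\theta}=1-\frac34A_e^2A_bA_c\cos\theta+\frac1{20}P_2(\cos\theta). \tag{20}
$$
Take $A_bA_c=0.625$ and the region $\theta<53^\circ$ singled out in [7], with no jet resolution cut. There $\cos\theta$ and $P_2$ average to 0.80 and 0.48, so (19) and (20) average to 0.65 and 1.02. The true rate lies 36% below the overlay although no reconnection has occurred. The weights (11) remove this discrepancy, along with every other one caused by spin.

Our results have three limitations. They hold at particle level, so acceptance cuts must be corrected for or made invariant under the rotations in (5), as was done for leptonic decays in [12]. Electroweak radiative corrections must be included in an actual measurement, and the omitted boxes give an $O(\alpha)$ correction to the QCD background that need not cancel. The hadron-level remainder (6) has been expressed exactly but not evaluated numerically.

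In summary, the $Z^0Z^0$ probe of colour reconnection can be strengthened in two ways. Equation (10) predicts every hadronic distribution of two independently evolving systems from annihilation data, including spin correlations and, with polarized beams, photon exchange. The moment (4) removes the annihilation backgrounds without any knowledge of their size or of how they hadronize, at the statistical cost (18). For right-handed electrons and at the order of [7], every background considered there either vanishes or becomes part of the reference, at all energies and without an energy cut.
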